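# The Haar weight and the spherical Plancherel theorem for quantum SU(1,1)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koelink and Stokman computed the Haar weight of quantum $SU(1,1)$ on certain functions of the spherical element $\rho_{s,t}$, for generic $|s|,|t|>q^{-1}$. They also derived the spherical Fourier transform formally. We determine all real parameters and all self-adjoint realizations for which the Haar weight gives a σ-finite spectral measure. We compute this measure in every such case, on both components of the Koelink–Kustermans quantum group. We then prove the spherical Plancherel theorem: the functions of $\rho_{s,t}$ exhaust the bi-invariant elements, they reduce the self-adjoint Casimir operator, and the Askey–Wilson function transform diagonalizes it there.

## 1. Introduction

### Setting

Fix $0<q<1$ and put $p=q^2$. Write
$$(x)_\infty=(x;p)_\infty,\qquad \theta(x)=(x,p/x)_\infty,\qquad \chi(z)=z+z^{-1}.$$
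Several arguments, or a sign $\pm$ in an exponent, denote a product.

Let $\mathcal H_+=\ell^2(\mathbb Z)$ and $\mathcal H_-=\ell^2(\mathbb Z_{\ge1})$. For $\epsilon=\pm1$ define matrices on $\mathcal H_\epsilon$ by
$$Qe_k=q^{-k}e_k,\qquad Ue_k=e_{k+1},\qquad \alpha=U(Q^2+\epsilon)^{1/2}.$$
The generators of the quantized function algebra are represented by the entries of
$$\begin{pmatrix}\zeta^{-1}\alpha&\epsilon q\zeta^{-1}Q\\ \zeta Q&\epsilon\zeta\alpha^*\end{pmatrix},\qquad \zeta\in\mathbb T. \tag{1}$$
For $\epsilon=+$ this is the representation of [KS1, §2], conjugated by $e_k\mapsto\zeta^ke_k$. The two signs give the two components of the locally compact quantum group of [KK]. On $\mathcal M_\epsilon=L^\infty(\mathbb T)\bar\otimes B(\mathcal H_\epsilon)$ the Haar weight is
$$h(x)=\int_{\mathbb T}\sum_kp^{-k}\langle x(\zeta)e_k,e_k\rangle\,d\zeta\qquad(x\ge0),$$
where $d\zeta$ has total mass one.

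For real $\sigma,\tau$ put
$$Z=Q\alpha+\alpha^*Q+\epsilon\tau Q^2,\qquad X=\alpha^2+\epsilon q\tau Q\alpha+qQ^2,$$
$$H(\zeta)=\zeta^{-2}X+\zeta^2X^*-q\sigma Z.$$
These are initially defined on finitely supported vectors. If $\sigma=\chi(s)$ and $\tau=\chi(t)$, then $H=2\rho_{s,t}$ and $Z=\rho_{\infty,t}$ in the notation of [KS1].

Conjugation by $(-1)^k$ sends $H_{\sigma,\tau}$ to $H_{-\sigma,-\tau}$, and $\zeta\mapsto i\zeta$ sends it to $-H_{-\sigma,\tau}$. Both operations preserve $h$, so we assume $\sigma,\tau\ge0$.

### Previous results

The main theorem of Koelink and Stokman [KS1, Thm. 5.6, Cor. 5.7] computes $h(f(H))$ for $\epsilon=+$ under these hypotheses:

- $s,t>q^{-1}$ and $s^2t^{\pm2}\notin p^{\mathbb Z}$;
- $f$ is continuous with compact support;
- $f(H)Q^2$ is of trace class.

The proof uses a summation formula of Rahman. Their Corollary 4.3 treats $Z$ for $t>q^{-1}$. Their Remark 4.7 leaves open whether these operators are affiliated with the underlying C\*-algebra. Their derivation of the spherical Fourier transform is explicitly formal.

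The Askey–Wilson function transform was proved unitary in [KS2], as a transform between function spaces. Its kernel and related Poisson kernels were studied further in [St, KR]. Harmonic analysis on the quantum group is known for the diagonal torus, that is, $s=t=\infty$ [KMU, Ca], and the parabolic Gauss decomposition is treated in [SI]. The introduction of [GKK] proposes an operator-algebraic treatment of the transforms of [KS1] as a further problem, and [Ca] expressly leaves finite $s,t$ aside. I know of no later improvement of the Haar formula, and of no solution of this problem.

### New results

For $s,t>1$ put
$$a=qs/t,\quad b=qt/s,\quad c=q/(st),\quad d=qst,\quad w_k=stq^{-1-2k},$$
$$\kappa=\frac1{q(s-s^{-1})(t-t^{-1})},\qquad \kappa'=\frac{(p)_\infty^2\,\theta(-s^2)\theta(-t^2)}{(s^2-1)(t^2-1)},\qquad W(z)=\frac{(z^{\pm2})_\infty}{\theta(az^{\pm1})\theta(-dz^{\pm1})}.$$
Let $S_+$ consist of those numbers $ap^k,bp^k$ $(k\ge0)$ and $-dp^k$ $(k\in\mathbb Z)$ that have modulus greater than one. Let $S_-=\{w_k:k\ge0\}$. Define
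$$\int f\,d\mu_+=\frac{\kappa'}{2\pi}\int_0^\pi f(2\cos\vartheta)W(e^{i\vartheta})\,d\vartheta+\kappa\sum_{x\in S_+}|x-x^{-1}|\,f(\chi(x)),$$
$$\int f\,d\mu_-=\kappa\sum_{x\in S_-}|x-x^{-1}|\,f(\chi(x)).$$

**Theorem A.** Let $\epsilon=\pm1$ and $\sigma,\tau\ge0$.

1. Let $\widetilde H$ be any measurable field of self-adjoint extensions of the matrices $H(\zeta)$. The measure $I\mapsto h(1_I(\widetilde H))$ is σ-finite if and only if $\sigma,\tau>2$ and $\widetilde H(\zeta)$ is the Friedrichs extension for almost every $\zeta$.
2. Let $s,t>1$, and let $H$ denote the Friedrichs extension. For every bounded Borel function $f\ge0$,
$$h(f(H))=\int f\,d\mu_\epsilon .$$
For the Friedrichs extension of $Z$ we have $h(f(Z))=(t-t^{-1})^{-1}\sum_y|y|f(y)$, where $y$ runs over the eigenvalues listed in Lemma 2.
3. For $\epsilon=+$ and $s,t>1$, both $H$ and $Z$ are affiliated with the C\*-algebra $\mathfrak A$ of [KS1]. Moreover $f(H),f(Z)\in\mathfrak A$ for all $f\in C_0(\mathbb R)$.

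Part 2 contains the Koelink–Stokman theorem, and part 1 shows that the range $s,t>1$ is optimal.

Now let $\epsilon=+$. By Theorem A, the map $f\mapsto f(H)$ extends to an isometry of $L^2(\mu_+)$ onto a subspace $\mathcal S$ of the GNS space $L^2(h)$. We identify functions of $\chi(z)$ with inversion-invariant functions of $z$. Put
$$\psi(z)=\frac{(1-az)(1-bz)(1-cz)(1-dz)}{(1-z^2)(1-pz^2)},\qquad r_w(z)=\frac{w-w^{-1}}{\chi(w)-\chi(z)},$$
$$q\,\mathcal Lf(z)=\psi(z)\big(f(pz)-f(z)\big)+\psi(1/z)\big(f(z/p)-f(z)\big)+(1+p)f(z).$$
Let $\mathcal R$ be the span of the $r_w$ with $w\in\{w_0\}\cup[w_1,\infty)$. The twisted primitive elements $\mathsf Y_s,\mathsf Y_t$ and the self-adjoint Casimir operator $\Omega$ on $L^2(h)$ are specified in §5. The operator $\Omega$ does not depend on $s,t$.

**Theorem B.** Let $\epsilon=+$ and $s,t>1$.

1. Let $x\in\mathcal M_+$ with $h(x^*x)<\infty$ and $h(xx^*)<\infty$. Then $\mathsf Y_t.x=0=x.\mathsf Y_s$ if and only if $x=f(H)$ for some $f\in L^2(\mu_+)\cap L^\infty(\mu_+)$.
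2. The subspace $\mathcal S$ reduces $\Omega$. The operator $\mathcal L$ is essentially self-adjoint on $\mathcal R$, and its closure is $\Omega|_{\mathcal S}$.
3. The Askey–Wilson function transform is a unitary diagonalization of $\Omega|_{\mathcal S}$. The spectrum is simple and equals $[-2,2]\cup\{-\chi(q^{2n+1}):n\ge0\}$.

Theorem B concerns the $L^2$-space of [KS1]. Non-trivial $K$-types are not treated here.

The reduction to Jacobi matrices in §3 follows [KV, KS1]. We replace their Poisson kernel summations by differentiation in the parameters.

## 2. Quadratic forms and sharpness

Let $\Lambda=(1+Q^2)^{1/2}$. The banded matrices $X,Z,H$ have entries $O(1+p^{-k})$ in row $k$. They therefore define continuous forms on $D(Q)$, and
$$K(\lambda)=\Lambda^{-1}(\lambda-H)\Lambda^{-1}$$
is bounded. For $k\ge3$, the entries in row $k$ of $Q^{-1}HQ^{-1}$ differ by $O(p^k)$ from those of $P(U)$, where
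$$P(\xi)=q\big(\chi(\xi)+\epsilon\tau\big)\big(\chi(\zeta^{-2}\xi)-\sigma\big). \tag{2}$$
For $Z$ the corresponding symbol is $\chi(\xi)+\epsilon\tau$.

**Lemma 1.** Let $\sigma,\tau>2$. Then $H(\zeta)$ is semibounded. Its Friedrichs extension has form domain $D(Q)$ and operator domain $\{u\in D(Q):Hu\in\mathcal H_\epsilon\}$. For $\lambda$ in its resolvent set, $K(\lambda)$ is invertible and
$$(\lambda-H)^{-1}=\Lambda^{-1}K(\lambda)^{-1}\Lambda^{-1}. \tag{3}$$
The same statements hold for $Z$.

*Proof.* On $\mathbb T$ we have $-\epsilon P\ge q(\sigma-2)(\tau-2)>0$. So, for large $k_0$, the compression of $-\epsilon\Lambda^{-1}H\Lambda^{-1}$ to $k\ge k_0$ has a positive lower bound. On $k<k_0$, the operator $\Lambda^{-2}$ has a positive lower bound. Hence $\epsilon K(\lambda)$ has a positive lower bound, uniformly in $\zeta$, when $\epsilon\lambda$ is large. The assertions follow from the representation theorem for closed forms. The proof for $Z$ is the same. ∎

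**Proof of Theorem A(3).** Undo the conjugation in (1). Then $\mathfrak A$ is the closed span of the elements $U^jg(\zeta Q)$ with $g\in C_0(\mathbb Tq^{\mathbb Z}\cup\{0\})$. The element $\Lambda^{-1}$ belongs to $\mathfrak A$, and $\Lambda^{-1}\mathfrak A$ is dense in $\mathfrak A$.

Since $H$ is quadratic in the generators, $K(\lambda)$ is a finite sum of terms $U^jg(\zeta Q)$ with $g$ bounded and continuous. Thus $K(\lambda)$ is a multiplier of $\mathfrak A$, and so is its inverse for large $\lambda$. By (3), the resolvent lies in $\mathfrak A$ and $(\lambda-H)^{-1}\mathfrak A$ is dense. Therefore $f\mapsto f(H)$ is a nondegenerate homomorphism $C_0(\mathbb R)\to\mathfrak A$, as required. The same argument applies to $Z$. ∎

**Proof of necessity in Theorem A(1).** Choose bounded Borel sets $I_n\uparrow\mathbb R$ of finite measure. For almost every $\zeta$, all the operators $Q1_{I_n}(\widetilde H(\zeta))$ are Hilbert–Schmidt. Fix such a $\zeta$, and put
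$$D_{\max}=\{u\in\mathcal H_\epsilon:Hu\in\mathcal H_\epsilon\},\qquad \mathcal E=D_{\max}\cap D(Q).$$
Then $\widetilde H(\zeta)$ has a core inside $\mathcal E$. Since $H|_{\mathcal E}$ is symmetric, $\widetilde H(\zeta)$ is its closure. If $\sigma,\tau>2$, Lemma 1 finishes the proof.

Otherwise $P$ has a zero $\omega\in\mathbb T$. For $u\in D_{\max}$ put
$$\widehat u(\xi)=\sum_{k\ge1}(Qu)(k)\,\xi^k\qquad(|\xi|<q).$$
By (2), $(P(U)Qu)(k)=O\big(q^k(\|u\|+\|Hu\|)\big)$ for $k\ge3$. So $\xi^2P(\xi)\widehat u(\xi)$ extends holomorphically to $|\xi|<q^{-1}$ and depends continuously on $u$ in the graph norm. In particular, $u\mapsto\operatorname{Res}_\omega\widehat u$ is continuous in that norm. It vanishes on $\mathcal E$, because a function in the Hardy space $H^2$ has no pole on $\mathbb T$. Hence it vanishes on $D(\widetilde H(\zeta))$.

Let $u_0(k)=(q/\omega)^k$ for $k\ge1$, and $u_0(k)=0$ otherwise. By (2), $u_0\in D_{\max}$. Clearly $\operatorname{Res}_\omega\widehat u_0\ne0$. For $u\in\mathcal E$, summation by parts gives $\langle Hu,u_0\rangle=\langle u,Hu_0\rangle$; the boundary terms tend to zero because $Qu_0$ is bounded and $Qu\in\ell^2$. Hence $u_0\in D(\widetilde H(\zeta)^*)=D(\widetilde H(\zeta))$, a contradiction. ∎

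Sufficiency follows from part 2. From now on $s,t>1$, and $H,Z$ denote Friedrichs extensions.

## 3. Reduction to Jacobi matrices

The relations $\alpha Q=qQ\alpha$, $\alpha^*\alpha=Q^2+\epsilon$ and $\alpha\alpha^*=pQ^2+\epsilon$ give, by expansion, the Podleś-type matrix identities
$$XZ=pZX,\qquad X^*X=1+\tau Z+Z^2,\qquad XX^*=1+p\tau Z+p^2Z^2. \tag{4}$$

**Lemma 2.** We have $\mathcal H_+=\mathcal V_1\oplus\mathcal V_2$ and $\mathcal H_-=\mathcal V_3$. Each $\mathcal V_i$ has an orthonormal basis $(v_n)$ with $Zv_n=y_nv_n$, where
$$\mathcal V_1:\ y_n=-p^n/t\ \ (n\ge0),\qquad \mathcal V_2:\ y_n=tp^n\ \ (n\in\mathbb Z),\qquad \mathcal V_3:\ y_n=-tp^n\ \ (n<0).$$
With $\beta_n=\sqrt{(1+ty_n)(1+y_n/t)}$,
$$Xv_n=\beta_nv_{n-1},\qquad X^*v_n=\beta_{n+1}v_{n+1},\qquad \|Qv_n\|^2=\frac{|y_n|}{t-t^{-1}}. \tag{5}$$
Vectors with indices out of range are zero.

*Proof.* For $\epsilon=+$, the matrix $Z$ has an orthogonal basis of eigenvectors with the stated eigenvalues, and these vectors lie in $D(Q)$ when $t>1$. See [CKK] and [KS1, Props. 4.1, 4.4]. By Lemma 1 they diagonalize the Friedrichs extension.

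For $\epsilon=-$, consider the vectors $u(k)=(q/t)^k(p;p)_{k-1}^{-1/2}g(p^k)$ with $g$ a polynomial. They lie in $D(Q)$, and they are dense by the Weierstrass theorem. On them $Z$ acts by the Al-Salam–Carlitz operator
$$g\mapsto\xi^{-1}\big[t^{-1}g(p\xi)+t(1-\xi/p)g(\xi/p)-\tau g(\xi)\big].$$
This is triangular on the monomials $\xi^j$, with diagonal entries $-tp^{-1-j}$. That gives the basis of $\mathcal V_3$.

For $\epsilon=+$, the sequence $X^*v_n$ solves $Zu=y_{n+1}u$ and is square-summable at $-\infty$. Such a solution is unique up to a scalar, since the constant Wronskian of two of them tends to zero. Thus $X^*v_n$ is a multiple of $v_{n+1}$. The eigenvectors span a dense subspace of the form domain $D(Q)$. Taking adjoint forms therefore shows that $Xv_n$ is the corresponding multiple of $v_{n-1}$. Equation (4) determines its modulus, and we choose phases to make it nonnegative.

For $\epsilon=-$, start with $X$ instead of $X^*$, and use uniqueness of solutions of the half-line recurrence.

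Finally, the forms $Z$ are an analytic family in $\tau$ with fixed domain, and their eigenvalues are simple and isolated. The Hellmann–Feynman formula [Ka, VII.4] gives $\partial_\tau y_n=\epsilon\|Qv_n\|^2$. Since $\partial_\tau=(t-t^{-1})^{-1}t\partial_t$, this is the last formula in (5). ∎

Put $G_\zeta v_n=\zeta^{2n}v_n$ and $\iota(T)(\zeta)=G_\zeta TG_\zeta^*$. The $v_n$ span a form core for $H(\zeta)$. Hence $H=\iota(J)$, where $J$ is the direct sum of the Friedrichs extensions $J_i$ of the Jacobi matrices
$$J_iv_n=\beta_nv_{n-1}+\beta_{n+1}v_{n+1}-q\sigma y_nv_n .$$
If $T\ge0$ is bounded and preserves each $\mathcal V_i$, then the average of $\iota(T)$ over $\mathbb T$ is the diagonal part of $T$. Tonelli's theorem and (5) give
$$h(\iota(T))=\frac1{t-t^{-1}}\sum_i\sum_n|y_n|\,\langle Tv_n,v_n\rangle. \tag{6}$$
This proves the formula for $h(f(Z))$. It also shows that the measures we want are $\mu_1+\mu_2$ and $\mu_3$, where
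$$\mu_i(I)=\frac1{t-t^{-1}}\sum_n|y_n|\,\langle1_I(J_i)v_n,v_n\rangle .$$

## 4. Proof of Theorem A(2)

### The second component

Index the basis of $\mathcal V_3$ by $j=-1-n\ge0$, and put $\xi=p^j$. Conjugation by a diagonal matrix $(\omega_j)$ turns $J_3$ into
$$g\mapsto\frac t{q\xi}\big[\sigma g(\xi)-s^{-1}(1-p\xi/t^2)g(p\xi)-s(1-\xi)g(\xi/p)\big].$$
Indeed, the diagonal entries agree, as do the products of opposite off-diagonal entries. Here $\omega_{j+1}/\omega_j\to-q/s$. So the vectors $(\omega_jg(p^j))_j$, with $g$ a polynomial, are dense and lie in the form domain $D(|Z|^{1/2})$.

The displayed operator is triangular on the monomials $\xi^k$, with diagonal entries $\chi(w_k)$. Thus $J_3$ has an orthonormal basis of eigenvectors $u_k$ with these eigenvalues. The Hellmann–Feynman formula in $\sigma$ gives
$$q\,\big\||Z|^{1/2}u_k\big\|^2=\partial_\sigma\chi(w_k)=\frac{w_k-w_k^{-1}}{s-s^{-1}}.$$
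Hence $\mu_3=\mu_-$.

### A trace identity

Let $i\in\{1,2\}$, and let $\lambda=\chi(z)$ with $z>0$ small. Define the entire function
$$F(\xi)=(\xi)_\infty\;{}_2\phi_1(az,cz;pz^2;p,\xi),$$
and put $\Delta_n=z^nF(-ty_{n+1})$. The $q$-hypergeometric difference equation becomes
$$\Delta_{n-1}=(\lambda+q\sigma y_n)\Delta_n-\beta_{n+1}^2\Delta_{n+1}. \tag{7}$$

Let $J^{(n)}$ be the bounded compression of $J_i$ to indices $\ge n$, and let $R^{(n)}=(\lambda-J^{(n)})^{-1}$. By (7), $\lambda-J^{(n)}$ sends the $\ell^2$-vector $\sum_{j\ge n}\beta_{n+1}\cdots\beta_j\Delta_jv_j$ to $\Delta_{n-1}v_n$. Consequently
$$m_n:=\langle R^{(n)}v_n,v_n\rangle=\Delta_n/\Delta_{n-1}.$$
The Schur complement formula gives
$$R^{(n)}-(0\oplus R^{(n+1)})=m_n^{-1}\langle\,\cdot\,,R^{(n)}v_n\rangle R^{(n)}v_n .$$
Put $T_n=\operatorname{Tr}(qZR^{(n)})$. Since $\partial_\sigma(\lambda-J^{(n)})=qZ$, we obtain $T_n-T_{n+1}=-\partial_\sigma\log m_n$. Both $T_n$ and $\partial_\sigma\log\Delta_n$ tend to zero as $n\to+\infty$. Therefore
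$$T_n=\partial_\sigma\log F(-ty_n). \tag{8}$$
This is the familiar identification of a Jost function with a perturbation determinant; compare [KiS].

For $i=1$, take $n=0$ and use $F(1)=(az,cz)_\infty/(pz^2)_\infty$. The result is
$$\int\frac{d\mu_1(\nu)}{\chi(z)-\nu}=-\kappa\,s\partial_s\log(az,cz)_\infty . \tag{9}$$

### The doubly infinite matrix

For $i=2$ we let $n\to-\infty$ in (8). Put $D=\lambda+q\sigma Z$ on $\mathcal V_2$. We have
$$\beta_n\le y_n+\tau/2,\qquad(\lambda+q\sigma y_n)(\lambda+q\sigma y_{n-1})\ge(\lambda+\sigma y_n)^2 .$$
So for $\lambda\ge\sigma\tau/2$ we can write $\lambda-J_2=D^{1/2}(1-B)D^{1/2}$, with $B$ tridiagonal and $\|B\|\le2/\sigma<1$. The Neumann series shows that the entries of $R^{(n)}$ converge to those of $(\lambda-J_2)^{-1}$. It also gives, uniformly in $n$,
$$|R^{(n)}_{jl}|\le\mathrm{const}\cdot(2/\sigma)^{|j-l|}(1+y_j)^{-1/2}(1+y_l)^{-1/2}.$$
Moreover
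$$\sum_{j,l}\frac{y_j\,(2/\sigma)^{2|j-l|}}{(1+y_j)(1+y_l)}<\infty.$$
The resolvent identity and dominated convergence now give, for large $\lambda,\lambda'$,
$$T_n(\lambda)-T_n(\lambda')\longrightarrow q(t-t^{-1})\int\Big(\frac1{\lambda-\nu}-\frac1{\lambda'-\nu}\Big)d\mu_2(\nu).$$
The same bounds show that this limit is continuous in $s$.

Suppose first that $s^2\notin p^{\mathbb Z}$. Watson's connection formula [GR, (4.3.2)] gives
$$F(-t^2p^n)=\frac{(bz,cz)_\infty}{(pz^2,s^{-2})_\infty}\,\theta(-dzp^n)\,(1+o(1))\qquad(n\to-\infty).$$
The second term of that formula is smaller by a factor $O(|s|^{2n})$. The estimate is locally uniform for complex $s$, so it may be differentiated. Also
$$\theta(-dzp^n)=(dz)^{-n}p^{-n(n-1)/2}\theta(-dz).$$
Thus the Stieltjes transform of $\mu_2$, which is defined up to an additive constant, is
$$\kappa\,s\partial_s\log\big[(bz,cz)_\infty\,\theta(-dz)\big]. \tag{10}$$
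By continuity this holds for all $s>1$.

### Inversion

Add (9) and (10). The factor $(cz)_\infty$ cancels. On each remaining factor, $s\partial_s$ acts as $\pm z\partial_z$. So the Stieltjes transform of $\mu_1+\mu_2$ is
$$m(z)=\kappa\,z\partial_z\log\frac{\theta(-dz)}{(az,bz)_\infty},\qquad 0<|z|<1. \tag{11}$$

The functions (9)–(11) are meromorphic on $\mathbb C^\times$, and their poles are real and simple. Since $\chi'(\pm1)=0$, there are no atoms at $\pm2$. Hence $\mu_1$ and $\mu_2$ are absolutely continuous on $[-2,2]$ and discrete outside it.

The poles of $m$ in the punctured disc are the points $1/x$ with $x\in S_+$. The residue of $m(z)\,dz/z$ there is $-\kappa\operatorname{sgn}x$. This gives the mass $\kappa|x-x^{-1}|$ at $\chi(x)$.

The density with respect to $d\vartheta/2\pi$, at $z=e^{i\vartheta}$, is the left side of the identity
$$(z^{-1}-z)\big(m(z)-m(1/z)\big)=\kappa'W(z). \tag{12}$$
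To prove (12), take generic parameters and divide by $z^{-1}-z$. The left side becomes
$$\kappa\,z\partial_z\log\frac{\theta(-dz^{\pm1})}{\theta(az^{\pm1})}.$$
Both sides are now invariant under $z\mapsto pz$ and odd under inversion. Modulo $p^{\mathbb Z}$, their only poles are simple ones at $a^{\pm1}$ and $-d^{\pm1}$. Such functions form a one-dimensional space: residues against $dz/z$ agree at inverse points and sum to zero, and an odd constant vanishes. At $z=1/a$ the two residues are
$$-\kappa\qquad\text{and}\qquad-\frac{\kappa'}{a\,(p)_\infty^2\,\theta(-t^2)\theta(-ps^2)},$$
and these are equal. Continuity removes the genericity assumption.

Thus $\mu_1+\mu_2=\mu_+$, and Theorem A is proved. ∎

We record two consequences. The spectrum of $H$ on $\mathcal H_+$ lies strictly below $\chi(w_0)$. By (9) and (10), the eigenvalues of $J_1$ lie outside the spectrum of $J_2$, since at most one of $a,b$ exceeds one.

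## 5. The Casimir operator on resolvents

From now on $\epsilon=+$.

### The actions

A *distribution* is a formal series $x=\sum_{r\in\mathbb Z}\zeta^{-r}x_r$ of arbitrary $\mathbb Z\times\mathbb Z$ matrices. Distributions can be multiplied on either side by *banded elements*, meaning Laurent polynomials in $\zeta$ with banded matrix coefficients. The space $L^2(h)$ consists of the distributions with $\sum_r\|x_rQ\|_{HS}^2<\infty$.

Let $\mathsf A,\mathsf B,\mathsf C,\mathsf D=\mathsf A^{-1}$ be the generators of $U_q(\mathfrak{su}(1,1))$ from [KS1, §3]. Put $N=\alpha Q^{-1}$, so that $Ne_k=n_ke_{k+1}$ with $n_k=\sqrt{1+p^k}$. The left and right actions are
$$\mathsf A.x=Q^{-1}x(q^{1/2}\zeta)Q,\qquad x.\mathsf A=x(q^{-1/2}\zeta),$$
$$q^{1/2}\mathsf B.x=\frac{N(\mathsf D.x)-(\mathsf A.x)N}{q-q^{-1}},\qquad q^{1/2}x.\mathsf B=\zeta^2\,\frac{N^*(x.\mathsf D)-(x.\mathsf A)N^*}{q^{-1}-q}.$$
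For $-q^{-1/2}\mathsf C$, replace $N$ by $N^*$ in the left action and $\zeta^2N^*$ by $\zeta^{-2}N$ in the right action. These formulas obey the twisted Leibniz rule and have the standard values on the generators (1). So they extend the actions on the polynomial algebra.

Put
$$\mathsf Y_s=q^{1/2}\mathsf B-q^{-1/2}\mathsf C+\frac{\chi(s)}{q^{-1}-q}(\mathsf A-\mathsf D),\qquad \Omega=q^{-1}\mathsf A^2+q\mathsf D^2+(q-q^{-1})^2\mathsf B\mathsf C .$$
This $\Omega$ is an affine renormalization of the Casimir element of [KS1].

Since $N+N^*+\tau=Q^{-1}ZQ^{-1}$, the bi-invariance conditions $\mathsf Y_t.x=0=x.\mathsf Y_s$ read
$$x(q\zeta)Z=Zx(\zeta),\qquad \delta(x):=Mx(q\zeta)-x(\zeta)M=0, \tag{13}$$
where $M=q^{-1}\zeta^{-2}N+q\zeta^2N^*-\sigma$. Expansion gives $NZ=X+q^{-1}$ and $pN^*Z=X^*+q$. These identities and their adjoints yield
$$qMZ=H(\zeta)+\chi(q\zeta^2),\qquad qZM=H(q\zeta)+\chi(q\zeta^2). \tag{14}$$
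In particular, polynomials in $H$ are bi-invariant.

We use Koornwinder's radial part formula ([Ko, §5], [KS1, §6.4]):
$$\Omega.f(H)=(\mathcal Lf)(H)\qquad\text{for every polynomial }f. \tag{15}$$

### The self-adjoint Casimir operator

Composing the actions gives
$$\Omega.x=qNxN^*+q^{-1}N^*xN-q^{-1}x(\zeta/q)Q^{-2}-q^{-1}Q^{-2}x(q\zeta).$$
Fix $r$ and $k-l$, and put $g_l=q^{-l}(x_r)_{kl}$. This decomposes $L^2(h)$ into copies of $\ell^2(\mathbb Z)$, on each of which
$$(\Omega g)_l=n_{k-1}n_{l-1}g_{l-1}+n_kn_lg_{l+1}-q^{-1}(q^{2l+r}+q^{2k-r})g_l .$$
This Jacobi matrix is bounded above by $\chi(q^{r+1})$, because
$$2n_kn_l|g_lg_{l+1}|\le q^{-r-1}n_k^2|g_l|^2+q^{r+1}n_l^2|g_{l+1}|^2 .$$
The *self-adjoint Casimir operator* is the direct sum of the Friedrichs extensions of these matrices.

**Lemma 3.** If $x\in\mathcal M_+\cap L^2(h)$ and $\Omega.x\in L^2(h)$, then $x\in D(\Omega)$.

*Proof.* In each summand, cut $g$ off to $|l|\le L$. The quadratic form of the truncated vector is $\sum_{|l|\le L}(\Omega g)_l\overline{g_l}$, up to two boundary terms of size $n_kn_l|g_lg_{l+1}|$. These terms are bounded as $l\to+\infty$ because $g\in\ell^2$. They are bounded as $l\to-\infty$ because $|g_l|\le q^{-l}\|x\|$. By lower semicontinuity, $g$ lies in the closed form domain. Since $\Omega g\in\ell^2$, it lies in the operator domain. ∎

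### From polynomials to resolvents

We have the identity of rational functions
$$q\,\mathcal Lr_w=\psi(w/p)\,r_{w/p}+\psi\big(1/(pw)\big)\,r_{pw}+\big(1+p-\psi(w)-\psi(1/w)\big)r_w . \tag{16}$$
Indeed, both sides vanish at $z=0,\infty$, and on the left the poles of $\psi(z^{\pm1})$ cancel. The remaining residues agree, because $r_w\,dz/z$ has residue $\mp1$ at $w^{\pm1}$.

At $w=w_0$ the term containing $r_{pw}$ is zero, since $pw_0=d$. (If $d=1$, this is understood as a limit.) Hence $\mathcal L\mathcal R$ is spanned by functions $r_w$ with $w\ge w_0$. These lie in $L^2(\mu_+)\cap L^\infty(\mu_+)$.

**Lemma 4.** For $f\in\mathcal R$, the element $f(H)$ is bi-invariant, lies in $D(\Omega)$, and satisfies $\Omega f(H)=(\mathcal Lf)(H)$.

*Proof.* By Lemma 3, it suffices to prove (13) and (15) for $f=r_w$ as identities of distributions. They hold for the formal series obtained by substituting $H$ for $\chi(z)$ in
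$$r_w=1+\sum_{n\ge1}w^{-n}\chi(z^n). \tag{17}$$
This series need not converge, so we compare it with a convergent expansion in another parameter.

Replace $(s,t,w)$ by $(s/\eta,\ t/\eta,\ stu/\eta^2)$. The condition on $w$ becomes $u\in\{q^{-1}\}\cup[q^{-3},\infty)$, independently of $\eta$. Now $\eta^2H$ is a polynomial in $\eta$ with banded coefficients and constant term $-qstQ^2$. Also $\eta^2K(\chi(w))$ is a polynomial in $\eta$ with values in $\mathcal M_+$.

For any $u\ge q^{-1}$, this last polynomial is invertible for $0<\eta\le1$, by Lemma 1 and Theorem A. It is also invertible at $\eta=0$, where it equals $st(u+qQ^2)\Lambda^{-2}$. By (3), every entry of every Fourier coefficient of $r_w(H)$ is analytic in $\eta$ near $[0,1]$. The same is true of the terms on the right of (16), omitting the zero term when $u=q^{-1}$.

After multiplication by $\eta$ where necessary, each entry of the desired identities is a finite linear relation between such analytic functions. It therefore suffices to check the Taylor coefficients at $\eta=0$.

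By the Neumann series, each Taylor coefficient of $r_w(H)$ is a finite sum of products of banded elements, powers of $u$, and factors $(u+qQ^2)^{-1}$. Its entries are rational in $u$ and have no poles for $u>0$. So it suffices to compare their expansions in $1/u$.

The resulting double expansion of $r_w(H)$ is that of (17), because inverses are unique in the ring of formal power series in $\eta$ and $1/u$ with banded coefficients. The scalar coefficients in (16) are holomorphic at $(\eta,1/u)=(0,0)$. The identities thus follow from their formal versions. ∎

The space $\mathcal R$ is dense in $L^2(\mu_+)$ by uniqueness of Stieltjes transforms. Matrix entries are continuous on $L^2(h)$. Hence every element of $\mathcal S$ is bi-invariant, which is the "if" part of Theorem B(1).

## 6. The spherical Plancherel theorem

### Proof of Theorem B(2)

By Lemma 4, $\mathcal L|_{\mathcal R}$ is a restriction of $\Omega$, so it is symmetric. We show that $(\mathcal L-E)\mathcal R$ is dense in $L^2(\mu_+)$ for every purely imaginary $E$ of large modulus. This gives essential self-adjointness. It also shows that the corresponding resolvents of $\Omega$ preserve $\mathcal S$, so that $\mathcal S$ reduces $\Omega$.

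Suppose $g\in L^2(\mu_+)$ satisfies $\int g\,(\mathcal L-E)f\,d\mu_+=0$ for all $f\in\mathcal R$. Put
$$\Gamma(w)=\int g\,r_w\,d\mu_+ .$$
For large $|w|$ this function is meromorphic, with at most simple poles at the points $-w_k$. On the positive axis and on the circles $|w|=qw_k$, for large $|w|$,
$$\|r_w\|^2=O\Big(1+|w|^2\sum_{j\ge0}\frac{w_j}{(|w|+w_j)^2}\Big)=O(|w|).$$
So $\Gamma(w)=O(|w|^{1/2})$ there. By (16),
$$\psi(w/p)\Gamma(w/p)+\psi\big(1/(pw)\big)\Gamma(pw)=\big(qE-1-p+\psi(w)+\psi(1/w)\big)\Gamma(w) \tag{18}$$
for $w\ge w_1$. At $w=w_0$ the same relation holds without the second term.

The values of $\psi$ occurring in (18) are bounded along the sequence $w_k$. If $|E|$ is large, induction from $k=0$ gives $|\Gamma(w_{k+1})|\ge p^{-1}|\Gamma(w_k)|$ for all $k$. Since $\Gamma(w_k)=O(p^{-k/2})$, every $\Gamma(w_k)$ is zero.

Let
$$\Theta(w)=\frac{(-w/w_0)_\infty}{(w/w_0)_\infty}.$$
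Then $\Gamma\Theta$ is holomorphic for large $|w|$. On the circles $|w|=qw_k$,
$$|\Theta(w)|\le\prod_{j\in\mathbb Z}\frac{1+q^{|2j+1|}}{1-q^{|2j+1|}}.$$
By Cauchy's estimates, $\Gamma\Theta$ is holomorphic at infinity.

If $\Gamma\ne0$, then $\Gamma\Theta$ has a zero of some order $n\ge0$ at infinity. Since $\Theta(pw)/\Theta(w)\to-1$, we get $\Gamma(pw)/\Gamma(w)\to-p^{-n}$ along $w=qw_k$. Divide (18) by $\Gamma(w)$ and use $\psi(\infty)=p$ and $\psi(0)=1$. The limit gives
$$E=-\chi(q^{2n+1}),$$
which is real. This contradiction shows that $\Gamma=0$, and hence $g=0$. ∎

### Proof of Theorem B(3)

Both $\mu_+$ and $\mathcal L$ are symmetric in $s,t$, so we may assume $s\ge t$. For $\gamma\in\mathbb T\cup\{-q^{-1-2n}:n\ge0\}$, the Askey–Wilson function is
$$\phi_\gamma(z)=\frac{(p\gamma z^{\pm1}/(st))_\infty}{(q^3\gamma/t^2,\ q\gamma/s^2,\ p/s^2,\ cz^{\pm1})_\infty}\;{}_8W_7\Big(\frac{q\gamma}{t^2};\,az,\frac az,q\gamma,q\gamma,\frac{q\gamma}{t^2};\,p,\frac q{s^2\gamma}\Big).$$
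We use [KS2, §3 and Thm. 1] in base $p$, with the admissible parameters $(a,b,c,d,-1)$. By (12), the measure used there is a positive multiple of $\mu_+$. The facts we need are these.

- The function $\phi_\gamma$ is meromorphic, with at most simple poles at the points $w_k^{\pm1}$, and $\mathcal L\phi_\gamma=\chi(\gamma)\phi_\gamma$.
- The transform $\mathcal Ff(\gamma)=\int f\phi_\gamma\,d\mu_+$ extends from compactly supported $f$ to a unitary map onto $L^2(\widehat\mu)$. Here $\widehat\mu$ is the suitably normalized dual measure of [KS2]. In the variable $\chi(\gamma)$, it is equivalent to Lebesgue measure on $[-2,2]$ plus atoms at the points $-\chi(q^{2n+1})$.
- At these atoms, $\phi_\gamma\in L^2(\mu_+)$.

By part 2, it remains to show that $\mathcal F\mathcal Lf=\chi(\gamma)\mathcal Ff$ for $f\in\mathcal R$. We adapt the contour shift of [KS2, §6]. Put
$$[f,\phi_\gamma](z)=f(pz)\phi_\gamma(z)-f(z)\phi_\gamma(pz),\qquad \Xi=\psi W\,[f,\phi_\gamma].$$
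The product $\psi W$ is invariant under $z\mapsto1/(pz)$, and the bracket changes sign. Hence the form $\Xi\,dz/z$ is invariant under this involution, and
$$qW\,(\phi_\gamma\mathcal Lf-f\mathcal L\phi_\gamma)=\Xi(z)-\Xi(z/p). \tag{19}$$

First take generic $s,t$. In the annulus $1\le|z|\le p^{-1}$, the bracket can have poles only at $1/c$ and $1/d$, and $\psi$ cancels them. The factor $\psi$ also cancels the poles of $W$ at $1/a$ and at $1/b=a/p$. Thus the possible poles of $\Xi$ in the annulus are the points of $S_+$ there and their images under the involution.

By (12), the atoms of $\mu_+$ are the residues of $\kappa'W\,dz/z$ on $S_+$. Now integrate (19). The continuous part contributes
$$-\kappa'\sum_{x\in S_+,\ |x|<1/p}\operatorname{Res}_x\big(\Xi\,dz/z\big).$$
The sum over the atoms telescopes and cancels this contribution. There is no residue at the end point $a/p$ of the positive string. We obtain, with $x=-w_{k+1}$,
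$$q\int_{[\chi(-w_k),\infty)}(\phi_\gamma\mathcal Lf-f\mathcal L\phi_\gamma)\,d\mu_+=-\mu_+(\{\chi(x)\})\,\psi(x)\,[f,\phi_\gamma](x). \tag{20}$$
For $f=r_{stu}$ with $u$ fixed, both sides are continuous in $(s,t)$; the measure is vaguely continuous by (11). So (20) holds for all $s\ge t>1$.

We have $\phi_\gamma(-w_k)=O(q^k)$ for $\gamma\ne\pm1$. At the atoms this follows from square-integrability. For $\gamma\in\mathbb T$, the eigenvalue equation on this lattice is a recurrence with geometrically convergent coefficients and distinct limiting characteristic roots $q\gamma^{\pm1}$, which gives the same bound.

Also $f(-w_k)$ and $\mathcal Lf(-w_k)$ are $O(p^k)$, while the masses are $O(p^{-k})$. Hence the integrals converge absolutely, and the right side of (20) tends to zero. ∎

## 7. All bi-invariant elements

It remains to prove the "only if" part of Theorem B(1). The difficulty is that $[-2,2]$ occurs in the spectra of both $J_1$ and $J_2$. Commuting with $H$ is therefore not enough.

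**Step 1: $J_1$ and $J_2$ have simple spectrum.** For $J_1$, the vector $v_0$ is cyclic.

For $J_2$, let $J^>$ and $J^<$ be the compressions to $n>0$ and $n<0$. The first is bounded, with cyclic vector $v_1$. The second has compact resolvent, because its form domain is $D(Z^{1/2})$.

Let $g$ be orthogonal to the reducing subspace generated by $v_0$. For nonreal $\lambda$, the vector $u=(\lambda-J_2)^{-1}g$ has $u(0)=0$. Its two halves are therefore $(\lambda-J^>)^{-1}g^>$ and $(\lambda-J^<)^{-1}g^<$, and
$$\beta_1u(1)=-\beta_0u(-1).$$
The right side is meromorphic in $\lambda$. By cyclicity of $v_1$, the vector $g^>$ has pure point spectral measure. Hence so does $g$.

Thus $v_0$ generates the whole continuous subspace. Eigenvalues are simple, since the Wronskian of two $\ell^2$-solutions vanishes at $+\infty$.

**Step 2: reduction to $\mathcal V_1$.** Let $x$ be bi-invariant, with $h(x^*x)$ and $h(xx^*)$ finite. Then $x_r$ and $x_r^*$ map $\mathcal H_+$ boundedly into $D(Q)$. The same holds for $x(\zeta)$ and $x(\zeta)^*$ for almost every $\zeta$.

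The first equation in (13) says $q^{-r}x_rZ=Zx_r$. By continuity it holds as an identity of forms on $D(Q)$. Test it on the eigenvectors of Lemma 2. The eigenvalues on $\mathcal V_1$ and $\mathcal V_2$ have opposite signs. It follows that $x_r=0$ for odd $r$, and that $x_{2j}$ sends $v_n$ to a multiple of $v_{n-j}$ in the same $\mathcal V_i$. Hence $x=\iota(T_1\oplus T_2)$ with bounded $T_i$.

By (13), $x$ commutes with $MZ$. By (14), it commutes with the matrix $H$. This identity also extends to forms on $D(Q)$, so $T_i$ commutes with $J_i$. Step 1 gives $T_i=f_i(J_i)$ with $f_i$ bounded.

Let $f=f_2$ on the spectrum of $J_2$, and $f=f_1$ elsewhere. Then $f\in L^2(\mu_+)$, by (6) and the finiteness of $\mu_1$. Subtracting $f(H)$, we may assume that
$$x=\iota(g(J_1)\oplus0),$$
where $g$ is bounded and vanishes at the eigenvalues of $J_1$. We must show that $g=0$ almost everywhere on $[-2,2]$.

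**Step 3: a vanishing trace.** By (4),
$$[H,\zeta^{-2}X]=BZ,\qquad B=(1-p)\big(\tau+(1+p)Z-q^{-1}\sigma\zeta^{-2}X\big).$$
The element $\zeta^{-2}X$ satisfies the first equation in (13). Hence (14) gives $q\,\delta(\zeta^{-2}X)Z=BZ$. We can cancel $Z$ between banded matrices, since its outer diagonals have no zero entries. Thus $q\,\delta(\zeta^{-2}X)=B$.

Let $\Pi$ be a polynomial, and put $x'=x\,\Pi(H)\,\zeta^{-2}X$. The rule $\delta(xy)=\delta(x)y(q\zeta)+x\delta(y)$ gives
$$q\,\delta(x')=x\,\Pi(H)B .$$
By (5), the matrices $X,X^*,Z$ act boundedly on $\mathcal V_1$. So both $x'$ and $\delta(x')$ are images under $\iota$ of bounded operators on $\mathcal V_1$. The weight $h$ is finite on these, because the projection $P_1$ onto $\mathcal V_1$ has $h(P_1)<\infty$ by (6).

The constant term in $\zeta$ of $Q^2\delta(x')$ is
$$q^{-1}[N,Q^2x'_{-2}]+q[N^*,Q^2x'_2].$$
Its diagonal sum telescopes, with boundary terms
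$$O\big(n_k\,p^{-k}\,\|P_1e_k\|\,\|P_1e_{k+1}\|\big).$$
These tend to zero as $k\to-\infty$, because $n_kp^{-k}\to0$. They tend to zero as $k\to+\infty$, because $\sum_kp^{-k}\|P_1e_k\|^2<\infty$. Hence $h(\delta(x'))=0$. By (6), this says
$$\operatorname{Tr}_{\mathcal V_1}\big((g\Pi)(J_1)\,[J_1,X]\big)=0. \tag{21}$$

**Step 4: evaluation of the trace.** For every bounded Borel function $f$ we have the Helton–Howe type formula
$$\operatorname{Tr}_{\mathcal V_1}\big(f(J_1)[J_1,X]\big)=-\frac1{2\pi}\int_{-2}^2f(\lambda)\sqrt{4-\lambda^2}\,d\lambda. \tag{22}$$
The commutator is of trace class on $\mathcal V_1$. So both sides are integrals against finite measures of compact support, and it suffices to check polynomials $f$.

For $T=f(J_1)X$,
$$\sum_{j\le n}[J_1,T]_{jj}=\beta_{n+1}(T_{n+1,n}-T_{n,n+1}).$$
Since $\beta_n\to1$ and $y_n\to0$, this tends to
$$\frac1{2\pi}\int_0^{2\pi}f(2\cos\vartheta)(\cos2\vartheta-1)\,d\vartheta,$$
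which is the right side of (22).

By (21) and (22), all moments of $g(\lambda)\sqrt{4-\lambda^2}$ on $[-2,2]$ vanish. Hence $g=0$ almost everywhere there. Since $J_1$ is absolutely continuous on that interval, $x=0$. This completes the proof of Theorem B. ∎

## References

Statement numbers in [KS1] and [KS2] refer to the arXiv versions.

- **[Ca]** M. Caspers, *Spherical Fourier transforms on locally compact quantum Gelfand pairs*, SIGMA 7 (2011), 087.
- **[CKK]** N. Ciccoli, E. Koelink, T. H. Koornwinder, *q-Laguerre polynomials and big q-Bessel functions and their orthogonality relations*, Methods Appl. Anal. 6 (1999), 109–127.
- **[GKK]** W. Groenevelt, E. Koelink, J. Kustermans, *The dual quantum group for the quantum group analogue of the normalizer of SU(1,1) in SL(2,ℂ)*, IMRN (2010); arXiv:0905.2830.
- **[GR]** G. Gasper, M. Rahman, *Basic Hypergeometric Series*, Cambridge University Press.
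- **[Ka]** T. Kato, *Perturbation Theory for Linear Operators*, Springer.
- **[KiS]** R. Killip, B. Simon, *Sum rules for Jacobi matrices and their applications to spectral theory*, Ann. of Math. 158 (2003), 253–321.
- **[KK]** E. Koelink, J. Kustermans, *A locally compact quantum group analogue of the normalizer of SU(1,1) in SL(2,ℂ)*, Comm. Math. Phys. 233 (2003), 231–296.
- **[KMU]** T. Kakehi, T. Masuda, K. Ueno, *Spectral analysis of a q-difference operator which arises from the quantum SU(1,1) group*, J. Operator Theory 33 (1995), 159–196.
- **[Ko]** T. H. Koornwinder, *Askey–Wilson polynomials as zonal spherical functions on the SU(2) quantum group*, SIAM J. Math. Anal. 24 (1993), 795–813.
- **[KR]** E. Koelink, H. Rosengren, *Transmutation kernels for the little q-Jacobi function transform*, Rocky Mountain J. Math. 32 (2002), 703–738.
- **[KS1]** E. Koelink, J. V. Stokman, with an appendix by M. Rahman, *Fourier transforms on the quantum SU(1,1) group*, Publ. RIMS 37 (2001), 621–715; arXiv:math/9911163.
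- **[KS2]** E. Koelink, J. V. Stokman, *The Askey–Wilson function transform*, IMRN (2001); arXiv:math/0004053.
- **[KV]** E. Koelink, J. Verding, *Spectral analysis and the Haar functional on the quantum SU(2) group*, Comm. Math. Phys. 177 (1996), 399–415.
- **[SI]** K. Schouten, M. Isachenkov, *The von Neumann algebraic quantum group $SU_q(1,1)\rtimes\mathbb Z_2$ and the DSSYK model*, arXiv:2512.10101.
- **[St]** J. V. Stokman, *Askey–Wilson functions and quantum groups*, arXiv:math/0301330.
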